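\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb}
\renewenvironment{proof}{\noindent\textbf{Proof.}}{\mbox{}\hfill $\Box$\\}
\newcommand{\rev}{\operatorname{rev}}

\title{Inclusion-Minimal Interval Completion\\ in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic algorithm that computes an inclusion-minimal
completion of an arbitrary graph into an interval graph in $O(n+m)$ time,
where $n$ and $m$ are the numbers of vertices and edges of the \emph{input}.
The completion is returned as an interval model. The problem has been
studied since 1981, and the best previous bound was the $O(n^2)$ of
Crespelle and Todinca. Some graphs with $O(n)$ edges have $\Omega(n^2)$
edges in all their interval completions, so our algorithm can be faster by
a factor of order $n$ than any algorithm that lists the edges it adds. It
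consists of two decomposition rules, implemented with the help of an
elimination forest computed once from the degrees of the vertices.
\end{abstract}

\section{Introduction}

This paper is about the completion of an arbitrary graph into an
\emph{interval graph}, that is, the intersection graph of a family of
intervals of the real line. In a completion problem one may add edges,
called \emph{fill edges}, but not remove any. Interval completions occur
under several names. The pathwidth of a graph is the smallest clique number
of its interval completions, minus one. The envelope of a sparse symmetric
matrix, for any ordering of its rows and columns, is an interval completion
of the graph of the matrix.

Minimising the number of fill edges is NP-hard~\cite{GJ79}. One response is
parameterisation~\cite{VHPT09,SBX26}. Another is to ask only for an
\emph{inclusion-minimal} completion, meaning that no proper subset of the
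fill edges yields an interval graph. Every optimal completion has this
property. It cannot be enforced edge by edge, because a completion may fail
to be minimal even though no single fill edge can be removed from
it~\cite{HSTV07}.

Crespelle, Lokshtanov, Phan and Thierry~\cite{CLPT20} pointed out an
obstacle to fast completion algorithms. Expanders with $O(n)$ edges have
$\Omega(n^2)$ edges in every cograph completion and in every chordal
completion, hence also in every interval completion. For cographs they
avoided this obstacle by returning the cotree of a minimal completion, in
$O(n+m\log^2 n)$ time. An interval graph also has a representation of size
$O(n)$, namely the order of the endpoints of its intervals. The natural
question is therefore whether a minimal interval completion can be found in
time proportional to the size of the input. We show that it can.

\subsubsection{Related work.}
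Let $m'$ be the number of edges of the completed graph. The first algorithm
for minimal interval completion, by Ohtsuki, Mori, Kashiwabara and
Fujisawa~\cite{OMKF81}, takes $O(nm')$ time. Heggernes, Suchan, Todinca and
Villanger~\cite{HSTV05} gave another polynomial algorithm. Suchan and
Todinca~\cite{ST09} reached $O(nm)$ by exploring the graph from one end, and
Crespelle and Todinca~\cite{CT13} reached $O(n^2)$ by inserting the vertices
one at a time in a PQ-tree. We know of no later improvement, not even to
$O(n+m')$.

Minimal completions have also been studied for chordal
graphs~\cite{OCF76,RTL76,HTV05}, cographs~\cite{LMP10,CLPT20}, comparability
graphs~\cite{HMP08} and permutation graphs~\cite{CPT15}. Linear-time
algorithms exist for split graphs~\cite{HM09} and proper interval
graphs~\cite{RST08}, and for minimal editing into a cograph~\cite{Cre21}.

\subsubsection{Our results.}
The main result is the following.

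\begin{theorem}\label{th:main}
Given a graph $G$ with $n$ vertices and $m$ edges, an interval model of an
inclusion-minimal interval completion of $G$ can be computed
deterministically in $O(n+m)$ time.
\end{theorem}

From the model, the fill edges can be counted in $O(n)$ time and listed in
$O(n+m')$ time. There are none exactly when $G$ is an interval graph, so the
theorem contains the linear-time recognition of interval graphs, due to Booth
and Lueker~\cite{BL76}, as a special case.

Section~\ref{sec:rules} gives two rules that build a minimal completion
recursively. The first selects a vertex with fewest unplaced neighbours and
places these neighbours next. This choice goes back to Suchan and
Todinca~\cite{ST09}. We order the selected neighbours by a recursive call
running in the opposite direction. The second rule finds a place to start,
by growing a connected set as long as it does not dominate the graph. This
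is a classical way of reaching an extremity of a graph, see
\cite{OCF76,BB98}.

Applied directly, the rules read an edge once per level of recursion, and
there may be $\Omega(n)$ levels. Reading only the smaller side of each
split, as in Hopcroft's technique~\cite{Hop71}, still loses a logarithmic
factor. The main new idea (Section~\ref{sec:algo}) removes this loss. A
connected set of vertices of degree at most $d$ can be treated as a unit
until one of its vertices is placed. From that moment on, the rest of the
set only occurs in recursive calls on at most $d$ vertices. Reading the
edges of a vertex again and again then costs a geometric series whose first
term is its degree.

\section{Preliminaries}\label{sec:prel}

Graphs are finite, simple and undirected. The input graph $G=(V,E)$ is given
by adjacency lists, and we work on a word RAM with words of $\Theta(\log n)$
bits. Unless stated otherwise, the open and closed neighbourhoods $N(\cdot)$
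and $N[\cdot]$ and the degree $\deg(\cdot)$ refer to $G$. For a set $X$ we
put $N[X]=\bigcup_{x\in X}N[x]$ and $N(X)=N[X]\setminus X$. A vertex set is
\emph{connected} if it induces a connected subgraph. Two disjoint sets are
\emph{complete} to each other if all edges between them are present, and
\emph{anticomplete} if none is. In a rooted forest, a vertex counts as its
own ancestor and its own descendant.

\subsubsection{Interval graphs.}
A \emph{model} of a graph assigns a closed interval to each vertex so that
two vertices are adjacent exactly when their intervals meet. The interval
graphs are the graphs that have a model. We identify a vertex with its
interval when the model is clear. The union of the intervals of a connected
set is an interval.

\subsubsection{The anchored problem.}
Our recursion solves a more general problem, in which some vertices must be
at one end of the model.

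\begin{definition}[Instance, completion]
An \emph{instance} is a pair $(R,K)$ of disjoint subsets of $V$. The
vertices of $K$ are its \emph{anchors}. A model of a graph on $R\cup K$ is
\emph{anchored} at a point $p$ if every anchor contains $p$ and no interval
ends before $p$. A \emph{completion} of $(R,K)$ is a graph on $R\cup K$ that
contains $G[R\cup K]$ and has an anchored model. It is \emph{minimal} if no
other completion of $(R,K)$ is a subgraph of it.
\end{definition}

The minimal completions of $(V,\varnothing)$ are the inclusion-minimal
interval completions of $G$.

A \emph{word} for $(R,K)$ is a sequence in which every vertex of $R$ occurs
twice and every anchor occurs once. Number its positions from $1$. Give each
vertex of $R$ the interval between its two occurrences, and each anchor the
interval from $0$ to its occurrence. This model is anchored at $0$. The word
is a \emph{solution} of $(R,K)$ if the graph of this model is a minimal
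completion of $(R,K)$. We write $\rev(\sigma)$ for the word $\sigma$ read
backwards.

\section{Construction of minimal completions}\label{sec:rules}

We give one rule for instances that have anchors and one for instances that
have none.

\begin{definition}[Block]
Let $(R,K)$ be an instance with $K\neq\varnothing$, and let $u$ be an anchor
with fewest neighbours in $R$. The \emph{block} is $X=N(u)\cap R$. Let $T$
be the set of vertices of $X$ that have a neighbour in $R\setminus X$. The
\emph{inner} instance is $(X\setminus T,\,T)$ and the \emph{outer} instance
is $(R\setminus X,\,(K\setminus\{u\})\cup T)$.
\end{definition}

\begin{lemma}\label{lem:block}
If $\sigma_1$ and $\sigma_2$ are solutions of the inner and the outer
instance, then $\sigma=\rev(\sigma_1)\,u\,\sigma_2$ is a solution of
$(R,K)$.
\end{lemma}

\begin{proof}
Each vertex of $T$ occurs once in $\sigma_1$ and once in $\sigma_2$, so
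$\sigma$ is a word for $(R,K)$. Let $H$, $H_1$ and $H_2$ be the graphs of
$\sigma$, $\sigma_1$ and $\sigma_2$. Then $H$ is the union of $H_1$, $H_2$,
a clique on $K$, and all edges between $K$ and $X$. Moreover $H_1$ and $H_2$
are induced subgraphs of $H$, and the neighbours of $u$ in $R$ are the same
in $H$ as in $G$. No edge of $G$ joins $(X\setminus T)\cup\{u\}$ to
$R\setminus X$, so $H$ is a completion of $(R,K)$.

Let $H'\subseteq H$ be a completion of $(R,K)$, and fix an anchored model of
$H'$. Let $u'$ be the anchor that ends first, and let $p$ be its right
endpoint. All anchors contain $p$. An interval that meets $u'$ also meets
$u$, so $N(u')\cap R\subseteq X$. By the choice of $u$ we get
$N(u')\cap R=X$. Thus every vertex of $X$ begins at or before $p$, and $K$
is a clique complete to $X$ in $H'$.

A vertex of $R\setminus X$ is not adjacent to $u$ in $H'$. Since the model
is anchored, it lies to the right of $u$, and so begins after $p$. Every
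vertex of $T$ has such a neighbour, and therefore contains $p$.

It follows that the intervals of $(R\setminus X)\cup(K\setminus\{u\})\cup T$
form a model anchored at $p$ for the outer instance. Likewise, the mirror
images of the intervals of $X$ form an anchored model for the inner
instance. By minimality of $H_1$ and $H_2$, the graph $H'$ contains both of
them. Hence $H'=H$.
\end{proof}

When there is no anchor, we must choose some without losing minimality.

\begin{definition}[Seed]
Let $Q$ be a connected set. A set $S\subseteq Q$ is a \emph{seed} of $Q$ if
\begin{enumerate}
\item $S$ consists of one vertex adjacent to all other vertices of $Q$, or
\item $Q$ is partitioned into non-empty sets $D$, $S$ and $W$ such that $D$
is connected, $S=N(D)\cap Q$, and $S$ is complete to $W$.
\end{enumerate}
\end{definition}

Every non-empty connected set $Q$ has a seed. Take $u\in Q$. If $\{u\}$ is
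not a seed, let $D\subseteq Q$ be a maximal connected set containing $u$
such that $W=Q\setminus N[D]$ is non-empty. A vertex of $N(D)\cap Q$ with a
non-neighbour in $W$ could be added to $D$, so $N(D)\cap Q$ is a seed.

\begin{lemma}\label{lem:seed}
If $S$ is a seed of $Q$, then every minimal completion $H$ of
$(Q\setminus S,S)$ is a minimal completion of $(Q,\varnothing)$.
\end{lemma}

\begin{proof}
Let $H'$ be an interval graph with $G[Q]\subseteq H'\subseteq H$. It
suffices to show that $H'$ has an anchored model for $(Q\setminus S,S)$. For
a seed of the first kind, extend the interval of its vertex over the whole
model.

For a seed of the second kind we use the following observation. Let $J$ be a
graph on $Q$ in which $W$ is complete to $S$ and anticomplete to $D$.
Suppose that $J[W]$ is an interval graph and that $J[D\cup S]$ has a model
anchored at $p$, with anchors $S$. Then $J$ has an anchored model. Indeed,
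cutting off the parts of the intervals that lie to the left of $p$ changes
no adjacency. We can then place a model of $J[W]$ to the left of $p$ and
extend the intervals of $S$ over it.

Apply this to the graph obtained from $H$ by deleting the edges between $W$
and $D$. This graph contains $G[Q]$, so by minimality it equals $H$. Thus
$W$ is anticomplete to $D$ in $H$, and also in $H'$.

In a model of $H'$, the union of the intervals of $D$ is an interval $I$.
Fix $w\in W$. It is disjoint from $I$, and by symmetry we may assume that it
lies to the left of $I$. Every vertex of $S$ meets both $w$ and $I$, so it
contains the left endpoint $p$ of $I$. The model of $H'[D\cup S]$ is
therefore anchored at $p$, and the observation applies to $J=H'$.
\end{proof}

The algorithm starts from $(V,\varnothing)$. It treats each instance
$(R,K)\neq(\varnothing,\varnothing)$ by one of the following two steps.

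\begin{description}
\item[Block step ($K\neq\varnothing$).] Solve the inner and the outer
instance, and return the word of Lemma~\ref{lem:block}.
\item[Seed step ($K=\varnothing$).] For each connected component $Q$ of
$G[R]$, find a seed $S$ and a solution $\sigma_Q$ of the \emph{seeded}
instance $(Q\setminus S,S)$. Write the vertices of $S$ in any order,
followed by $\sigma_Q$. Return the concatenation of these words over all
components.
\end{description}

A word for $(R,K)$ has length $2|R|+|K|$. Each step writes at least one
letter itself and shares the other positions among its subinstances, so
there are at most $2n$ steps in all. A disjoint union of minimal interval
completions of the components is a minimal interval completion of the whole
graph. Lemmas~\ref{lem:block} and~\ref{lem:seed} thus give the following by
induction.

\begin{proposition}\label{prop:correct}
Whatever anchors and seeds are chosen within these rules, the algorithm
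returns a solution of $(V,\varnothing)$.
\end{proposition}

The analysis also needs to know where seed steps occur. The \emph{chain} of
an instance is the sequence obtained from it by passing repeatedly to the
outer instance, until no anchor is left.

\begin{lemma}\label{lem:chain}
Every seed step other than the first is applied to the last instance in the
chain of some inner instance. In particular, its set $R$ is contained in the
block that created this inner instance.
\end{lemma}

\begin{proof}
Every instance other than the first lies in the chain of an inner instance
or of a seeded instance $(Q\setminus S,S)$. In the second case, each
instance $(R,K)$ of the chain satisfies $N(R)\cap Q\subseteq K$. This holds
at the start, and it is preserved because $(X\setminus T)\cup\{u\}$ has no
neighbour in $R\setminus X$. Since $Q$ is connected and $R\neq Q$, the last
instance of such a chain is $(\varnothing,\varnothing)$.
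\end{proof}

\section{An $\mathbf{O(n+m)}$ algorithm}\label{sec:algo}

Two tasks are expensive: finding $T$ in a block step, and finding the
components and their seeds in a seed step. We perform both without reading
most of the edges of $G[R]$.

\subsection{Data structure}

A vertex is \emph{free} until it is put in a set $T$ or in a seed. At that
moment it is \emph{promoted}, which happens once to each vertex. The sets
$R$ of the instances waiting to be treated are called \emph{classes}. They
partition the free vertices, and no edge joins two classes.

\subsubsection{Instances and links.}
A \emph{link} of an instance $(R,K)$ is an edge of $G$ between $K$ and $R$.
When a vertex $z$ is promoted, each edge from $z$ to a vertex $x$ that
remains free becomes a link of the instance containing $x$. The link is
passed on to outer instances until $x$ belongs to a block. It is then
deleted for good. Hence at most $m$ links are ever created.

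Links are kept in doubly linked lists at both of their ends. A vertex that
is an anchor of two instances has a separate record in each. An instance
stores $R$ as a doubly linked list, and stores its anchors in buckets
indexed by their numbers of links. An outer instance inherits this list and
these buckets. Any other instance builds them afresh, in $O(1+|R|+|K|)$
time. Finally, each instance owns a segment of length $2|R|+|K|$ of the
output array, together with a bit giving the direction in which to write.
Words are thus never copied or reversed.

\subsubsection{The degree forest.}
Fix an order $\prec$ on $V$ by non-decreasing degree. Let $Z_v$ be the
connected component containing $v$ in the subgraph induced by
$\{x : x\preceq v\}$. The \emph{parent} of $v$ is the first vertex of
$N(Z_v)$, if there is one. This defines the elimination forest of $\prec$
(see~\cite{Liu90}), which we call the \emph{degree forest}. The following
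properties are immediate from the definition.

\begin{enumerate}
\item[(F1)] The set of descendants of $v$ is $Z_v$, and it is connected.
\item[(F2)] Of the two ends of an edge, one is an ancestor of the other.
\item[(F3)] Every vertex of $Z_v$ has degree at most $\deg(v)$, and $v$ has
at most $\deg(v)$ children.
\end{enumerate}

\begin{lemma}\label{lem:forest}
The degree forest can be computed in $O(n+m)$ time.
\end{lemma}

\begin{proof}
We proceed as for the component hierarchy of Thorup~\cite{Tho99}. Obtain
$\prec$ by bucket sort, and weight each edge by the rank of its later end. A
minimum spanning forest for integer weights can be computed in $O(n+m)$
time~\cite{FW94}. The set $Z_v$ is the component of $v$ in the part of this
spanning forest whose weights are at most the rank of $v$. So we take the
vertices $v$ in order and merge sets along the spanning forest edges whose
weight is the rank of $v$. The last vertex of each set merged with $\{v\}$
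becomes a child of $v$. All unions follow the edges of a forest known in
advance, so the $O(n)$ union and find operations take $O(n)$ time in
total~\cite{GT85}.
\end{proof}

\subsubsection{Broken and intact vertices.}
Between two steps, a vertex $v$ is \emph{broken} if $Z_v$ contains a
promoted vertex, and \emph{intact} otherwise. During a step we may
\emph{break} a vertex $v$ early, but only if $Z_v$ is certain to contain a
promoted vertex by the end of that step. We always keep the set of broken
vertices closed under taking ancestors.

A \emph{piece} is a set $Z_v$ such that $v$ is intact and has no intact
parent. The pieces partition the intact vertices. By (F1) each piece lies
within one class, and by (F2) distinct pieces are anticomplete.

Each free vertex keeps the list of its free neighbours and the list of its
broken free neighbours. These lists are doubly linked, with cross pointers,
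and their lengths are stored. Breaking or promoting a vertex $v$ then takes
$O(1+\deg(v))$ time. After a promotion we climb the forest and break the
intact ancestors. Each vertex is broken once and promoted once. We call work
\emph{prepaid} if it amounts to $O(1+\deg(v))$ for each vertex $v$ broken or
promoted during the current step. The prepaid work of all steps together is
$O(n+m)$.

The next lemma is the reason for ordering the vertices by degree.

\begin{lemma}\label{lem:key}
Let $y\in R$ be broken at the start of a step on $(R,K)$. If it is a block
step, with block $X$, then $|X|\leq\deg(y)$. If it is a seed step, then
$|R|\leq\deg(y)$.
\end{lemma}

\begin{proof}
Follow a path inside $Z_y$ from $y$ to a promoted vertex. Let $z$ be the
first promoted vertex on the path and let $x$ be its predecessor. The
vertices before $z$ are free and hence all in the same class, so $x\in R$.
By (F3) we have $\deg(z)\leq\deg(y)$.

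The edge $zx$ became a link when $z$ was promoted. If it is still a link,
then $z\in K$. The step is then a block step, and $|X|\leq\deg(z)$ by the
choice of the block. Otherwise the link was deleted in an earlier block
step, in which $z$ was an anchor and $x$ belonged to the block $X'$. Then
$|X'|\leq\deg(z)$ for the same reason. The class of $x$ has been contained
in $X'$ ever since, so $|R|\leq\deg(z)$. This gives both statements.
\end{proof}

\subsection{Block steps}

\begin{lemma}\label{lem:blocktime}
Consider a block step that deletes $\ell$ links. Let $Y$ be a smaller one of
the two sets $X$ and $R\setminus X$, and let $b$ be the number of vertices
of $Y$ that are broken at the start of the step. Apart from prepaid work,
the step takes $O(1+\ell+b\,|Y|)$ time.
\end{lemma}

\begin{proof}
We find $u$ by scanning the buckets upwards from $0$, read $X$ from the
links of $u$, and delete all links incident with $X$. Since $|X|\leq\ell$,
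this takes $O(1+\ell)$ time. We can also list $Y$ in $O(1+|X|)$ time,
because $|R|\leq 2|X|$ when $Y\neq X$.

Say that an edge \emph{crosses} if it joins $X$ to $R\setminus X$. Say that
an intact vertex $v$ is \emph{split} if $Z_v$ meets both $X$ and
$R\setminus X$. By (F1), the set $Z_v$ then contains a crossing edge, and
hence a vertex of $T$. We may therefore break all split vertices.

To find them, we first mark the intact ancestors of the vertices of $X$,
stopping each climb at a marked or broken vertex. We then determine, from
the leaves upwards, the intact vertices $v$ with $Z_v\subseteq X$. These are
the vertices of $X$ all of whose children have the same property, which we
detect with a counter at each vertex as in~\cite{CPS85}. The other marked
vertices are exactly the split ones. The cost is $O(|X|)$ plus prepaid work.

An edge of $G[R]$ whose ends are both still intact now lies, by (F2), inside
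a set $Z_v$ that is not split. So every crossing edge has a broken end. We
read the list of free neighbours of each broken vertex of $Y$, and the list
of broken free neighbours of each intact vertex of $Y$. This reveals all
crossing edges, and hence $T$.

Each edge that we read is of one of three kinds. It may cross, and then it
has an end in $T$ and is prepaid. It may have an end that was broken during
this step, and then it is also prepaid. Otherwise it joins one of the $b$
previously broken vertices to another vertex of $Y$, and there are at most
$b\,|Y|$ such edges.

Finally we promote $T$, distribute its new links between the two instances,
and build the inner instance. This takes $O(1+|X|)$ time plus prepaid work.
\end{proof}

\subsection{Seed steps}

Consider a seed step on $R$. Let $B$ be the set of vertices of $R$ that are
broken at the start of the step, and put
\[
k=\min_{v\in R}|B\setminus N[v]| .
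\]
The stored list lengths give $|B\cap N[v]|$ in constant time for each
$v\in R$. We will show that the step takes $O((1+k)|R|)$ time plus prepaid
work. Thus we can afford to read the edges of the vertices of $B$ that lie
outside one closed neighbourhood, but not those of all of $B$.

\begin{lemma}\label{lem:comp}
The components of $G[R]$ can be found in $O((1+k)|R|)$ time.
\end{lemma}

\begin{proof}
Let $u$ attain the minimum $k$. Form an auxiliary graph on $R$ with the
following edges:
\begin{enumerate}
\item the edges of $G[R]$ incident with $u$ or with a vertex of
$B\setminus N[u]$;
\item an edge $xu$ for every $x\neq u$ that has a neighbour in $B\cap N[u]$;
\item the edges of the degree forest that join two intact vertices of $R$.
\end{enumerate}
After reading the edges of the first kind, we know how many neighbours each
$x$ has in $B\setminus N[u]$. Comparing this number with $|N(x)\cap B|$
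gives the edges of the second kind. So the auxiliary graph is built within
the stated time.

The two ends of an auxiliary edge lie in the same component of $G[R]$.
Conversely, consider an edge of $G[R]$. If it has an end in
$B\setminus N[u]$, it is an auxiliary edge. If it has an end in
$B\cap N[u]$, both its ends are equal or joined to $u$ in the auxiliary
graph. Otherwise it lies in a piece, which is connected by edges of the
third kind. The two graphs therefore have the same components.
\end{proof}

\begin{lemma}\label{lem:findseed}
Let $Q$ be a component of $G[R]$, and put
$k_Q=\min_{v\in Q}|(B\cap Q)\setminus N[v]|$. A seed of $Q$ can be found in
$O((1+k_Q)|Q|)$ time plus prepaid work.
\end{lemma}

\begin{proof}
In this proof all neighbourhoods are taken in $G[Q]$. Let $u$ attain the
minimum $k_Q$. If $N[u]=Q$ we return $\{u\}$. Otherwise we grow a connected
set $D$, starting from $\{u\}$, and write $S=N(D)$ and $W=Q\setminus N[D]$.
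We maintain $W\neq\varnothing$.

To \emph{absorb} a connected set $Z$ is to add it to $D$. We do so only when
$Z$ meets $N[D]$ and $W\not\subseteq N[Z]$, which keeps $D$ connected and
$W$ non-empty. Some vertices of $S$ are declared \emph{settled}, and we do
this only when they are complete to $W$. Since $W$ only shrinks, a settled
vertex remains complete to $W$ and can never belong to an absorbed set. We
stop when all of $S$ is settled. Then $S$ is a seed, since it is non-empty
by the connectivity of $Q$. Reading the edges of settled vertices is
therefore prepaid.

Let $P$ be the set of broken vertices of $Q$ that are not in $B\cap N[u]$.
It grows whenever we break a vertex. We read the edges of $G[Q]$ incident
with each vertex of $P$ and \emph{record} them at both ends. This takes
$O(k_Q|Q|)$ time plus prepaid work.

\smallskip\noindent\emph{First phase: the broken neighbours of $u$.}
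Let $F=B\cap N(u)$. For each $x\in W$ we obtain $|N(x)\cap F|$ by
subtracting $|N(x)\cap P|$ from the number of its broken neighbours. Choose
$w\in W$ minimising $|N(w)\cap F|$, and absorb the vertices of
$F\setminus N(w)$. The vertex $w$ stays in $W$. To update $W$, each $x\in W$
reads its list of broken neighbours until it finds one in $F\setminus N(w)$,
in which case $x$ leaves $W$.

A vertex $x$ that stays in $W$ satisfies $N(x)\cap F\subseteq N(w)\cap F$,
and the choice of $w$ forces equality. So $F\cap N(w)$ is now complete to
$W$, and we settle it. Every entry that was passed over in these lists is a
vertex of $P$ or a settled vertex, so the phase respects the time bound.
From now on, every broken vertex of $Q$ outside $P$ is in $D$ or is settled.

\smallskip\noindent\emph{Second phase.}
Call an unsettled vertex of $S$ \emph{ready} if it is broken or if its piece
is disjoint from $W$. All edges from a ready vertex $s$ to $W$ are recorded.
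Indeed, either $s\in P$, or $s$ is intact and its neighbours in $W$ are
broken, and so belong to $P$. Call a piece \emph{mixed} if it meets both $W$
and $N[D]$. We repeat the following as long as one of the two cases applies.

\begin{enumerate}
\item[(a)] There is a ready vertex $s$. We count its neighbours in $W$. We
settle $s$ if it is complete to $W$, and absorb it otherwise.
\item[(b)] No vertex is ready, and there is a mixed piece $Z=Z_v$. If
$W\not\subseteq N[Z]$, we absorb $Z$. Otherwise we break $v$, so that the
subtrees of its children become pieces.
\end{enumerate}

Each iteration settles, absorbs or breaks at least one vertex, so the loop
ends. An unsettled vertex of $S$ is ready or lies in a mixed piece. Hence
all of $S$ is settled at the end.

We must check that breaking $v$ in case (b) is allowed. Let $D^*$, $S^*$ and
$W^*$ be the final sets. The set $Z_v$ meets $N[D]$, so it meets
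$D^*\cup S^*$. Since $\varnothing\neq W^*\subseteq W\subseteq N[Z_v]$, it
also meets $N[W^*]\subseteq W^*\cup S^*$. But $Z_v$ is connected and $D^*$
is anticomplete to $W^*$. So $Z_v$ meets $S^*$, which is promoted in this
step, as required.

\smallskip\noindent\emph{The test in case (b).}
We claim that, in case (b), $W\subseteq N[Z]$ holds if and only if
\begin{enumerate}
\item[(i)] $Z$ is the only piece that meets $W$, and
\item[(ii)] every broken vertex of $W$ has an intact neighbour.
\end{enumerate}
Both conditions are necessary, because distinct pieces are anticomplete and
$Z$ consists of intact vertices. Conversely, assume that both hold, and let
$Z'$ be another piece in $Q$. It is disjoint from $W$ and contains no ready
vertex. It contains no settled vertex either, as it is anticomplete to the
non-empty set $Z\cap W$. Hence $Z'\subseteq D$, and no vertex of $W$ has a
neighbour in $Z'$. The intact neighbours given by (ii) are therefore in $Z$.
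Together with (i), this proves the claim.

\smallskip\noindent\emph{Cost of the second phase.}
For each intact vertex $v$ of $Q$ we maintain two flags, telling whether
$Z_v$ meets $N[D]$ and whether it meets $W$. When a vertex leaves $W$, we
set the first flag on its intact ancestors, stopping at a flag that is
already set. We clear the second flag of $v$ when $v\notin W$ and the second
flags of all its children are clear, which we detect with a counter. Each
flag changes at most once, so this takes $O(|Q|)$ time in all.

The flags at the roots of the pieces let us maintain the list of mixed
pieces and the number of pieces that meet $W$. When a root is broken we
inspect its children, which is prepaid by (F3). When a piece is first found
to be disjoint from $W$, we traverse it to list its ready vertices. Such a
piece is never divided again, so these traversals take $O(|Q|)$ time in all.
A broken vertex of $S$ is listed as ready when it enters $S$ or is broken,
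whichever comes later.

We also count the broken vertices of $W$ that have no intact neighbour.
These are recognised by their two neighbour lists having equal lengths. The
count is updated when a vertex leaves $W$, and when a vertex is broken and
its neighbours are visited. Conditions (i) and (ii) are thus tested in
constant time.

Finally, examining or absorbing a ready vertex only requires its recorded
edges. To absorb a piece $Z$, we remove from $W$ the vertices of $Z$ and
their neighbours along recorded edges. This suffices because the other
vertices of $N[Z]\cap W$ are broken, and so belong to $P$. Each vertex is
examined at most once and absorbed at most once, which gives the stated
bound.
\end{proof}

We have
\[
\sum_Q k_Q=|B|-\sum_Q\max_{v\in Q}|B\cap N[v]|
\leq|B|-\max_{v\in R}|B\cap N[v]|=k .
\]
Promoting the seeds and building the seeded instances takes $O(|R|)$ time
plus prepaid work. So the whole seed step takes $O((1+k)|R|)$ time plus
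prepaid work, as announced.

\subsection{Complexity}

We can now prove Theorem~\ref{th:main}. The output is correct by
Proposition~\ref{prop:correct}. The degree forest and all prepaid work take
$O(n+m)$ time. There are at most $2n$ steps, and at most $m$ links are
deleted. In particular, the sizes of all blocks add up to at most $m$. By
Lemma~\ref{lem:chain}, the sizes $|R|$ in all seed steps add up to at most
$n+m$. It remains to bound the sum of the terms $b\,|Y|$ and the sum of the
terms $k\,|R|$.

\subsubsection{The terms of block steps.}
In a block step, charge $|Y|$ to each of the $b$ previously broken vertices
$y$ of $Y$. By Lemma~\ref{lem:key}, this charge satisfies
$|Y|\leq|X|\leq\deg(y)$. If $y$ remains free after the step, its class is
contained in $Y$. A later charge to $y$ is at most half the size of its
class at that time, and so at most $|Y|/2$. The charges to $y$ therefore add
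up to at most $2\deg(y)$.

\subsubsection{The terms of seed steps.}
Consider a seed step on $R$, with $B$ and $k$ as above. Its
\emph{successors} are the seed steps below it in the recursion that have no
other seed step in between. Their sets $R'$ are pairwise disjoint subsets of
$R$. By Lemma~\ref{lem:chain}, each $R'$ lies in the block of an intervening
block step. The anchor $v$ chosen in that step belongs to $R$, and
$R'\subseteq N(v)$. Consequently $|B\setminus R'|\geq k$.

At most one successor has $|R'|>|R|/2$. So we can choose $k$ vertices of $B$
that belong to no successor of that size, and we charge $|R|$ to each of
them. By Lemma~\ref{lem:key}, such a charge to a vertex $y$ is at most
$\deg(y)$. Every later seed step whose set contains $y$ is on at most
$|R|/2$ vertices. Again the charges to $y$ add up to at most $2\deg(y)$.

Both sums are thus at most $4m$, and the algorithm runs in $O(n+m)$ time.
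This completes the proof of Theorem~\ref{th:main}.\hfill$\Box$

\begin{remark}
The algorithms of~\cite{FW94,GT85} are used only in Lemma~\ref{lem:forest}.
Everything else uses lists, arrays and counters. If the degree forest is
built with ordinary union--find, the running time is
$O((n+m)\,\alpha(n+m,n))$, where $\alpha$ is the inverse Ackermann function.
\end{remark}

The theorem has a direct reading in terms of sparse matrices. The
\emph{envelope} of an ordering $v_1,\ldots,v_n$ of $V$ is the set of pairs
$v_iv_j$ with $i<j$ such that $v_j$ has a neighbour $v_h$ with $h\leq i$.

\begin{corollary}
An ordering whose envelope is inclusion-minimal among the envelopes of all
orderings can be computed in $O(n+m)$ time.
\end{corollary}

\begin{proof}
Every envelope is the edge set of an interval completion of $G$: represent
$v_j$ by the interval from the smallest index in $N[v_j]$ to $j$. Let $H$ be
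the completion of Theorem~\ref{th:main}, and order the vertices by their
right endpoints. If $h\leq i<j$ and $v_hv_j\in E$, then $v_j$ contains the
right endpoint of $v_i$. So the envelope of this ordering is contained in
$H$. By minimality of $H$ it equals the edge set of $H$, and no other
envelope is strictly contained in it.
\end{proof}

\section{Conclusion and perspectives}

An inclusion-minimal interval completion can be computed within the same
time bound as is needed to read the graph, however many edges the completion
has. The algorithm never examines the fill edges, and it reads the edges of
the input a constant number of times on average. Like the earlier algorithms
for the problem, it comes with no guarantee on the number of fill edges
compared with the optimum.

Two questions seem natural. The first concerns permutation graphs, which
also have models of size $O(n)$ and for which the bound of~\cite{CPT15} is
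$O(n^2)$. Lemma~\ref{lem:key} uses little about interval graphs beyond the
choice of an anchor with fewest neighbours, so the degree forest may be
useful there too. The second is the extraction problem, in which an interval
completion is given and one wants a minimal completion contained in it. This
is solvable in polynomial time~\cite{HSTV07}. A linear-time algorithm would
allow any heuristic for the minimum problem to be followed by a clean-up at
negligible cost.

\end{document}
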